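# The sharp rate of continuity of radial and two-sided radial SLE at the terminal point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<\kappa<8$. We prove that radial SLE$_\kappa$, after reaching distance $e^{-r}$ from its target, returns to distance $e^{-s}$ (where $1\le s\le r$) with probability comparable to $e^{-4(r-s)/\kappa}$. For two-sided radial SLE$_\kappa$ the exponent is $6/\kappa$. This determines the exponent left open in Lawler's continuity theorem. We also extend the uniform estimates of Field and Lawler from $\kappa\le4$ to all $\kappa<8$, and prove an integral test for the almost sure rate of convergence to the target. The results extend to radial SLE$_\kappa(\underline\rho)$ with any number of repelling force points that are never swallowed.

## 1. Introduction

Fix $0<\kappa<8$ and put $\alpha=8/\kappa-1$. Let $\mathbb D_r=\{|z|<e^{-r}\}$ and $\mathbb D=\mathbb D_0$. For a curve $\gamma$ in $\overline{\mathbb D}$ from $1$ towards $0$, let $\tau_r$ be the hitting time of $\partial\mathbb D_r$, and let $\mathcal G_r$ be the $\sigma$-algebra generated by the curve up to $\tau_r$. For $0\le s\le r$ define the return event
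$$R(s,r)=\{|\gamma(t)|\ge e^{-s}\text{ for some }t\ge\tau_r\}.$$

### Previous results

For radial and two-sided radial SLE$_\kappa$, Lawler [L1] proved that
$$\mathbb P(R(s,r)\mid\mathcal G_s)\le Ce^{-u(r-s)}\tag{1.1}$$
for some $u>0$, which his proof does not estimate. For $\kappa\le4$, Field and Lawler [FL], correcting and extending an argument of [L1], proved
$$\mathbb P(R(s,r)\mid\mathcal G_r)\le Ce^{-\alpha(r-s)/2}\tag{1.2}$$
and a chordal analogue. Both papers leave such uniform bounds open for $4<\kappa<8$. Estimate (1.2) gives (1.1) with $u=4/\kappa-1/2$ when $\kappa\le4$.

Miller and Sheffield [MS] proved endpoint continuity for radial SLE$_\kappa(\rho)$. For multiradial SLE see [HPW] and [AHP]. Return estimates for simple curves, adapted to the limit $\kappa\to0$, appear in [AP], [CHW] and [AHP]. To my knowledge, none of these works identifies the optimal exponent in (1.1).

That exponent is suggested by the arm exponents $\xi_n=(4n^2-(4-\kappa)^2)/(8\kappa)$ predicted in physics, since a return creates two extra arms. These exponents are known for percolation [SWe]. Wu [W] studied even arm events with a prescribed crossing pattern, and Zhan [Z] obtained four-arm asymptotics for a pair of curves. Gao, Nolin and Qian [GNQ] identified a gap in [W] and proved up-to-constants estimates for unrestricted four-arm events of chordal SLE when $8/3<\kappa\le4$.

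### New results

Let $\gamma$ be radial SLE$_\kappa(\rho_1,\dots,\rho_m)$ from $1$ to $0$, with $m\ge0$ boundary force points of weights
$$\rho_i\ge\max\{0,\kappa/2-2\}.$$
Radial SLE is the case $m=0$. Two-sided radial SLE is the case $m=1$, $\rho_1=2$. From now on,
$$u=\frac{4+\rho_1+\dots+\rho_m}{\kappa}.$$
Constants depend only on $\kappa$ and the weights, and not on the positions of the force points.

**Theorem 1 (sharp exponent).** There are $c,C,s_0\in(0,\infty)$ such that
$$\mathbb P(R(s,r)\mid\mathcal G_s)\le Ce^{-u(r-s)}\qquad(0\le s\le r),\tag{1.3}$$
$$\mathbb P(R(s,r)\mid\mathcal G_{s-s_0})\ge ce^{-u(r-s)}\qquad(s_0\le s\le r).\tag{1.4}$$
If $m\le1$, one can take $s_0=1$. In particular, for $1\le s\le r$,
$$\mathbb P(R(s,r))\asymp\begin{cases}e^{-4(r-s)/\kappa}&\text{for radial SLE}_\kappa,\\ e^{-6(r-s)/\kappa}&\text{for two-sided radial SLE}_\kappa.\end{cases}$$

Some gap $s_0>0$ is necessary, because for $\kappa\le4$ the curve never returns to $\partial\mathbb D$.

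**Theorem 2 (uniform bounds for all $\kappa<8$).**

(a) Estimate (1.2) holds for all $0\le s\le r$.

(b) If $\gamma$ is instead chordal SLE$_\kappa$ from $0$ to $\infty$ in $\mathbb H$, and $\tau$ is its hitting time of the unit circle, then
$$\mathbb P\big(|\gamma(t)|\le\varepsilon\text{ for some }t\ge\tau\ \big|\ \gamma[0,\tau]\big)\le C\varepsilon^\alpha.$$

**Theorem 3 (almost sure rate).** Parametrize the radial curve so that the remaining domain has conformal radius $e^{-4t/\kappa}$ at $0$. If $\psi:[0,\infty)\to[1,\infty)$ is nondecreasing, then almost surely
$$\limsup_{t\to\infty}\frac{e^{4t/\kappa}|\gamma(t)|}{\psi(t)}=\begin{cases}0&\text{if }\int_0^\infty\psi(t)^{-u}dt<\infty,\\ \infty&\text{otherwise.}\end{cases}$$

For $\kappa\le4$, each arm of $N$-radial SLE is a radial SLE$_\kappa(2,\dots,2)$ with $N-1$ force points [HPW]. Its return exponent is therefore $2(N+1)/\kappa$.

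### Method

The proofs in [L1, FL] sum a boundary estimate over the crosscuts lying on a circle, and this step needs $\alpha\ge1$. We replace the sum by an area integral of a one-point quantity (Proposition 4.2). This works for every $\alpha>0$ and places no restriction on how the curve returns.

We then estimate the one-point quantity with a local martingale of the type introduced by Schramm and Wilson [SWi]. The lower bound uses a change of measure like the one behind the radial derivative exponents of [LSW]. Standard facts about Loewner chains, and the Koebe and Beurling estimates, are in [L2].

## 2. Setup

Put $a=2/\kappa$, $b_i=\rho_i/\kappa$, $b=\sum b_i$ and $p=\alpha+2b$. Then $\alpha=4a-1$ and $u=2a+b$.

Let $g_t:D_t\to\mathbb D$ solve
$$\partial_tg_t=2a\,g_t\,\frac{e^{2\mathrm iU_t}+g_t}{e^{2\mathrm iU_t}-g_t},\qquad g_0(z)=z,\quad U_0=0,$$
and put $\hat g_t=e^{-2\mathrm iU_t}g_t$. Then $g_t'(0)=e^{2at}$ and $\hat g_t(e^{2\mathrm i\zeta})=e^{2\mathrm iZ_t(\zeta)}$, where
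$$dZ_t=a\cot Z_t\,dt-dU_t,\qquad Z_0=\zeta.$$
We solve this equation for all $\zeta\in\mathbb C\setminus\pi\mathbb Z$, up to the time $T(\zeta)$ at which $Z_t$ reaches $\pi\mathbb Z$. The map $Z_t$ is univalent on $\{T>t\}$. For $t>0$ and $\operatorname{Im}\zeta\ge0$, we have $T(\zeta)\le t$ exactly when $e^{2\mathrm i\zeta}$ lies in the hull $\overline{\mathbb D\setminus D_t}$. Since $\cot'\le-1$, the flow contracts distances between surviving points of $(0,\pi)$ by at least the factor $e^{-at}$.

Radial SLE$_\kappa(\underline\rho)$ with force points $e^{2\mathrm ix_i}$, $x_i\in(0,\pi)$, is defined by
$$-dU_t=\sum_ib_i\cot X^i_t\,dt+dB_t,\qquad X^i_t=Z_t(x_i),$$
where $B$ is a standard Brownian motion with filtration $(\mathcal F_t)$. Force points may coincide.

By contraction, the $X^i$ cannot approach $0$ and $\pi$ simultaneously. Since $a+b_i\ge1/2$, comparison with a Bessel process shows that they never leave $(0,\pi)$. By Girsanov's theorem, the law on each $\mathcal F_t$ is absolutely continuous with respect to radial SLE$_\kappa$. The chain is therefore generated by a curve [RS].

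We use the Markov property in the following form. For a bounded stopping time $\tau$, we have $\gamma(\tau+\cdot)=\hat g_\tau^{-1}\circ\tilde\gamma$, where, given $\mathcal F_\tau$, the curve $\tilde\gamma$ is the same process started from the positions $X^i_\tau$.

Koebe's theorems give
$$r-\log4\le2a\tau_r\le r.\tag{2.1}$$
They also show that a univalent function $F$ on $B(x,\varepsilon)$ satisfies
$$F(B(x,\varepsilon))\supset B\big(F(x),\tfrac\varepsilon4|F'(x)|\big),\qquad|F(\zeta)-F(x)|\le2|F'(x)||\zeta-x|\quad\big(|\zeta-x|\le\tfrac\varepsilon4\big).\tag{2.2}$$

For real $x$, let $N(x,\varepsilon)=\{e^{2\mathrm i\zeta}:|\zeta-x|<\varepsilon\}$.

For $z\in D_t\setminus\{0\}$, write $\hat g_t(z)=e^{2\mathrm iZ}$ with $Z=\Theta+\mathrm iY$ and $0\le\Theta<\pi$, and put $S=\sin\Theta$. Our one-point quantities are
$$J_t(z)=1\wedge\frac YS,\qquad\Phi_t(z)=J_t(z)^\alpha\prod_{i=1}^m\Big(1\wedge\frac{|Z-X^i_t|}S\Big)^{2b_i}.$$
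Set both to $0$ when $z\notin D_t$. Both equal $1$ when $S\le Y$, so they are continuous in $t$ until $z$ is swallowed. Also $J_t^p\le\Phi_t\le J_t^\alpha$.

## 3. Hitting a small boundary disc

In this section $x\in(0,\pi)$, $\Theta_t=Z_t(x)$, $S_t=\sin\Theta_t$ and $T=T(x)$. Taylor's formula gives
$$\Big|\cot(\Theta+w)-\cot\Theta+\frac w{S^2}\Big|\le\frac{3|w|^2}{S^3}\qquad(w\in\mathbb C,\ |w|\le S/4).\tag{3.1}$$
Let $j_*\le1/6$ be a small constant, to be chosen in Lemma 3.2. For $0<\varepsilon<j_*S_0$, define a moving radius $\Delta_t$ by
$$\dot\Delta=-\frac{a\Delta}{S^2}\Big(1-\frac{3\Delta}S\Big),\qquad\Delta_0=\varepsilon.\tag{3.2}$$
Put $j_t=\Delta_t/S_t$ and $\sigma=\inf\{t<T:j_t=j_*\}$, with $\inf\emptyset=\infty$. Let $\hat j_t=j_{t\wedge\sigma}$ if $t\wedge\sigma<T$, and $\hat j_t=0$ otherwise.

**Lemma 3.1.** For $t\le\sigma$ with $t<T$:

(i) if $|\zeta-x|\le\varepsilon$, then $T(\zeta)>t$ and $|Z_t(\zeta)-\Theta_t|\le\Delta_t$;

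(ii) if $\Delta'$ solves (3.2) with $0<\Delta_0'\le\varepsilon$, then $\Delta'_t/\Delta_t$ is nonincreasing.

Moreover, if $\sigma=\infty$, then $T(\zeta)=T$ for all $|\zeta-x|\le\varepsilon$, and $\gamma$ never meets $N(x,\varepsilon)$.

*Proof.* Let $w_t=Z_t(\zeta)-\Theta_t$. While $|w|\le S/4$, (3.1) gives
$$\partial_t\log(|w|/\Delta)\le3a(|w|-\Delta)/S^3.$$
This proves (i). The same relation holds with equality for $\Delta'$ in place of $|w|$, which proves (ii).

Suppose $\sigma=\infty$. By (i), $N(x,\varepsilon)$ is disjoint from the hull before time $T$. If $T<\infty$, then $\Delta_t\le S_t\to0$ as $t\uparrow T$, so the whole disc is swallowed at time $T$. The open set $N(x,\varepsilon)$ is then disjoint from $\overline{D_T}$, which contains $\gamma[T,\infty)$. ∎

Write $\mathcal LF$ for the drift of an Itô process $F$. For $I\subset\{1,\dots,m\}$ put
$$\beta=a+\sum_{i\in I}b_i,\qquad q=2\beta+2a-1=\alpha+2\sum_{i\in I}b_i,\qquad W=\cot\Theta\sum_{i\notin I}b_i\cot X^i.$$
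Suppose that $\dot\Delta/\Delta=(-a+O(j))/S^2$, and that $|X^i-\Theta|\le\Delta\le S/6$ for $i\in I$. Then $\cot X^i=\cot\Theta+O(j/S)$ for $i\in I$, and Itô's formula gives
$$\frac{\mathcal L(\Delta^nS^{-k})}{\Delta^nS^{-k}}=\frac{c(n,k)+O(j)}{S^2}+k\beta-\frac{k^2}2-kW,\tag{3.3}$$
where $c(n,k)=\frac12k(k+1)-k\beta-an$. In particular,
$$c(n,n)=\tfrac12n(n-q),\qquad c(q,k)=\tfrac12(k-q)(k+2a).\tag{3.4}$$

**Lemma 3.2.** The following holds if $j_*$ is small enough. Suppose $|x_i-x|\le\varepsilon$ for all $i\in I$. Then, for bounded stopping times $\tau\le\tau'$,
$$\mathbb E[\hat j_{\tau'}^{\,q}\mid\mathcal F_\tau]\le C\hat j_\tau^{\,q}.$$

*Proof.* For $i\notin I$ let $\Lambda_i=\pi-|\Theta-X^i|$. Then $\Lambda_i\ge S$ and $\dot\Lambda_i=a|\cot\Theta-\cot X^i|\ge0$. Add an index $0$ with $\Lambda_0=1$. Sums below run over $i=0$ and $i\notin I$.

Put $h_i=S/\Lambda_i\le1$ and $\nu=(q\wedge1)/2$. For a constant $K$ to be chosen, let
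$$H=j^q\Big[1+\sum_i(h_i^\nu+Kh_i^q)\Big]-j^{q+1/2}.$$
Then $H\asymp j^q$. We show that $\mathcal LH\le0$ before $\sigma\wedge T$.

Apply (3.3) and (3.4) to each term. The terms containing $W$ sum to
$$-Wj^q\Big[q-(q+\tfrac12)j^{1/2}+(q-\nu)\sum_ih_i^\nu\Big].$$
For small $j_*$ this bracket is positive, and it is bounded independently of $K$. Put $V_0=S^2$ and $V_i=S^2\max\{0,-\cot\Theta\cot X^i\}$ for $i\ne0$. We obtain
$$\frac{S^2\mathcal LH}{j^q}\le\sum_i\Big[C_1V_i-c_1h_i^\nu-c_1Kh_i^q\Big(1+\frac{S^2\dot\Lambda_i}{\Lambda_i}\Big)\Big]-c_1j^{1/2}+C_Kj,\tag{3.5}$$
where $c_1,C_1>0$ do not depend on $K$.

We claim that
$$V_i\le2h_i\quad\text{if }h_i\le1/\pi,\qquad\qquad V_i\le\frac C{h_i}\Big(1+\frac{S^2\dot\Lambda_i}{\Lambda_i}\Big)\quad\text{always}.\tag{3.6}$$
This is clear if $i=0$ or $V_i=0$. Otherwise, by symmetry, assume $X^i<\pi/2<\Theta$. Then $V_i\le S\cot X^i$ and $\Lambda_i=X^i+(\pi-\Theta)$. If $h_i\le1/\pi$, then $\pi-\Theta\le\pi S/2\le\Lambda_i/2$. Hence $X^i\ge\Lambda_i/2$ and $V_i\le S/X^i\le2h_i$. The second bound follows from $V_i\le S\dot\Lambda_i/a$.

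Now choose $h_*\le1/\pi$ so that $2C_1h\le c_1h^\nu$ for $h\le h_*$. Each bracket in (3.5) with $h_i\le h_*$ is then nonpositive. Next choose $K$ so large that, by (3.6), the brackets with $h_i>h_*$ are also nonpositive. Finally choose $j_*$ with $C_Kj_*^{1/2}\le c_1$. There are finitely many sets $I$, so one $j_*$ works for all of them.

Thus $H$, stopped at $\sigma$, is a bounded nonnegative local supermartingale before $T$. By Fatou's lemma, setting it to $0$ from time $T$ onwards on $\{\sigma=\infty\}$ gives a supermartingale. This supermartingale is comparable to $\hat j^{\,q}$. ∎

**Proposition 3.3.** Let $z=e^{2\mathrm i\zeta}$, where $\zeta=x+\mathrm iy$, $0\le x<\pi$ and $y>0$.

(a) $\mathbb P(\gamma\text{ meets }N(x,10y))\le C\Phi_0(z)$.

(b) For bounded stopping times $\tau\le\tau'$, we have $\mathbb E[\Phi_{\tau'}(z)\mid\mathcal F_\tau]\le C\Phi_\tau(z)$.

*Proof.* By the Markov property, (b) reduces to showing $\mathbb E\Phi_\tau\le C\Phi_0$. We may assume $10y<j_*\sin x$, since otherwise $\Phi_0\ge c$.

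Put $\varepsilon_0=10y$ and $\varepsilon_i=10|\zeta-x_i|$, and relabel so that $\varepsilon_0\le\varepsilon_1\le\dots\le\varepsilon_m$. Let $n$ be the largest index with $\varepsilon_n<j_*\sin x$. Put $\mu_0=\alpha$, $\mu_i=2b_i$ and $q_k=\mu_0+\dots+\mu_k$.

For $k\le n$, let $\Delta^k,\sigma_k,\hat j^k$ correspond to the centre $x$ and the radius $\varepsilon_k$. This disc contains $\zeta,x_1,\dots,x_k$. With $\sigma_{n+1}=0$, Lemma 3.1(ii) gives $\sigma_{n+1}\le\sigma_n\le\dots\le\sigma_0$. Define
$$\Psi_t=\prod_{k=0}^n(\hat j^k_t)^{\mu_k},$$
so that $\Psi_0\le C\Phi_0$.

Between $\sigma_{k+1}$ and $\sigma_k\wedge T$, the factors with index greater than $k$ are constant, and the ratios $\hat j^l/\hat j^k$ with $l<k$ are nonincreasing. So $\Psi/(\hat j^k)^{q_k}$ is nonincreasing on this interval. Also $\Psi$ vanishes when $\hat j^k$ does. Lemma 3.2 with $I=\{1,\dots,k\}$ therefore gives
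$$\mathbb E\Psi_{\tau\wedge\sigma_k}\le C\,\mathbb E\Psi_{\tau\wedge\sigma_{k+1}}.$$
Since $\Psi$ is constant after $\sigma_0$, iteration gives $\mathbb E\Psi_\tau\le C\Phi_0$.

On $\{\sigma_0\le t\}$ we have $\Psi_t=j_*^{q_n}$. Hence $\mathbb P(\sigma_0<\infty)\le C\Phi_0$, and Lemma 3.1 gives (a).

For (b) it remains to check that $\Phi_t\le C\Psi_t$. This is clear if $t\ge\sigma_0$. If $\sigma_0=\infty$ and $t\ge T$, then $\Phi_t=0$. If $t<\sigma_0\wedge T$, Lemma 3.1(i) gives
$$\operatorname{Re}Z_t(\zeta)\in(0,\pi),\qquad\sin\operatorname{Re}Z_t(\zeta)\ge\tfrac56S_t,\qquad\operatorname{Im}Z_t(\zeta)\le\Delta^0_t.$$
For $1\le k\le n$, either $\hat j^k_t=j_*$, or $t<\sigma_k$ and $|Z_t(\zeta)-X^k_t|\le2\Delta^k_t$. Comparing factors finishes the proof. ∎

## 4. From points to circles: proof of Theorem 2

**Lemma 4.1.** For $r>0$ and $z\in D_{\tau_r}\setminus\{0\}$, we have $J_{\tau_r}(z)\le C(e^{-r}/|z|)^{1/2}$.

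*Proof.* The point $\gamma(\tau_r)$ corresponds to a single prime end of $D_{\tau_r}$, because the rest of the boundary lies in the connected set $\partial\mathbb D\cup\gamma[0,\tau_r)$. So the image under $\hat g_{\tau_r}$ of the segment from $\gamma(\tau_r)$ to $0$ lifts to a curve $\Gamma$ from $0$ to $\infty$ in $\mathbb H$.

Choose the lift $Z$ of $\hat g_{\tau_r}(z)$ with $|\operatorname{Re}Z|\le\pi/2$. Either $Z\in\Gamma$, or $\Gamma$ separates $Z$ from one of the two real half-lines. Brownian motion from $Z$ therefore hits $\Gamma$ before $\mathbb R$ with probability at least $\operatorname{Im}Z/(\pi|Z|)\ge cJ_{\tau_r}(z)$.

By conformal invariance, this is at most the probability that Brownian motion from $z$ reaches $\overline{\mathbb D}_r$ before leaving $D_{\tau_r}$. The Beurling estimate bounds the latter by $C(e^{-r}/|z|)^{1/2}$. ∎

**Proposition 4.2.** Suppose $r-s$ exceeds a sufficiently large constant. Put $\varrho=e^{-s}/5$, $A=D_{\tau_r}\cap\{\varrho<|z|<5\varrho\}$ and $d(z)=\operatorname{dist}(z,\partial D_{\tau_r})$. Then
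$$\mathbb P(R(s,r)\mid\mathcal G_r)\le C\,\mathcal I,\qquad\text{where }\ \mathcal I=\varrho^{-3}\int_Ad(z)\,\Phi_{\tau_r}(z)\,d^2z.$$

*Proof.* Condition on $\mathcal G_r$ and drop the subscript $\tau_r$. Let $\tilde\gamma$ be the mapped future curve. For $z\in A$, let $E_z$ be the event that $\tilde\gamma$ meets $N(\Theta(z),10Y(z))$. By Proposition 3.3(a), $\mathbb P(E_z)\le C\Phi(z)$. By Lemma 4.1, $Y/S$ and $Y$ are uniformly small on $A$.

We use the hyperbolic metric of $D$ with curvature $-1$. Its density is at least $1/(2d(z))$. In the coordinate $Z$ it equals $2|dZ|/\sinh2Y$, and geodesics from $0$ are vertical lines.

*Step 1: two discs on a geodesic.* Suppose $R(s,r)$ occurs. Then $\tilde\gamma$ visits a point $e^{2\mathrm i(\theta+\mathrm iy')}$, with $0\le\theta<\pi$ and $y'\ge0$, whose image under $\hat g^{-1}$ has modulus at least $5\varrho$. The geodesic from $0$ to this point contains an arc $\ell\subset\{2\varrho\le|z|\le4\varrho\}$ joining the two boundary circles. Parametrize $\ell$ by hyperbolic length, directed away from $0$, with $|\ell(0)|=3\varrho$.

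Each half of $\ell$ has Euclidean length at least $\varrho$, and $|\ell'(v)|\le2d(\ell(v))$. Since $\int_0^\infty(1+v)^{-2}dv=1$, there are $v_-\le0\le v_+$ with
$$d(\ell(v_\pm))\ge\tfrac12\varrho(1+|v_\pm|)^{-2}.$$
Put
$$k=\lceil v_+-v_-\rceil,\qquad\varepsilon_k=\tfrac16\varrho(1+k)^{-2},\qquad B_\pm=B(\ell(v_\pm),\varepsilon_k).$$
Since $d(\ell(v_\pm))\ge3\varepsilon_k$, these discs lie in $A$, they satisfy $d\ge\varepsilon_k$, and their radii have hyperbolic length at most $\log2$.

*Step 2: comparing the discs.* Write $Z(\ell(v_\pm))=\theta+\mathrm iy_\pm$. As $Y$ is small on $A$, the radii of $B_\pm$ have length at most $\log3$ in the metric $|dZ|/Y$. Since $y_\pm/\sin\theta$ is also small, every $z\in B_\pm$ satisfies
$$\tfrac13y_\pm\le Y(z)\le3y_\pm,\qquad|\Theta(z)-\theta|\le\tfrac43y_\pm,\qquad\Phi(z)\asymp\Phi(\ell(v_\pm)).$$
Because $0\le y'\le y_+$, it follows that $E_z$ occurs for every $z\in B_+$.

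Moving down a vertical line keeps $S$ fixed and decreases every $|Z-X^i|$. Moreover $y_+/y_-\le e^{-(v_+-v_-)}$. Hence
$$\Phi(\ell(v_+))\le Ce^{-\alpha k}\Phi(\ell(v_-)).$$
Integrating over $B_-$ gives $\Phi(\ell(v_-))\le C(1+k)^6\mathcal I$. Thus, on $B_+$,
$$\Phi\le\vartheta_k:=C(1+k)^6e^{-\alpha k}\mathcal I.$$

*Step 3: summation.* We have shown that on $R(s,r)$ there is an integer $k\ge0$ for which the set
$$\{z\in A:\ \Phi(z)\le\vartheta_k\text{ and }E_z\text{ occurs}\}$$
has area at least $\pi\varepsilon_k^2$. For fixed $k$, the number $\vartheta_k$ is $\mathcal G_r$-measurable, so the expected area of this set is at most $C\varrho^2\vartheta_k$. Markov's inequality gives
$$\mathbb P(R(s,r)\mid\mathcal G_r)\le C\,\mathcal I\sum_{k\ge0}(1+k)^{10}e^{-\alpha k}\le C\,\mathcal I.\qquad∎$$

**Proof of Theorem 2.** (a) We may assume $r-s$ is large. On $A$ we have $d\le10\varrho$ and, by Lemma 4.1, $\Phi_{\tau_r}\le Ce^{-\alpha(r-s)/2}$. Apply Proposition 4.2.

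(b) We may assume $\varepsilon$ is small. Let $Z=\Theta+\mathrm iY$ map the remaining domain $D$ at time $\tau$ onto $\mathbb H$, sending the tip to $0$ and fixing $\infty$. Put $S=|\Theta|$, $J=1\wedge(Y/S)$ and $\Phi=J^\alpha$.

Almost surely $\gamma(\tau)\in\mathbb H$. Repeat the proof of Lemma 4.1 with the radial ray from $\gamma(\tau)$ to $\infty$. Brownian motion from $z$ reaches the unit circle before $\mathbb R$ with probability $O(|z|)$, so $J(z)\le C|z|$.

By [AK], chordal SLE$_\kappa$ meets $B(x,\delta)$, for real $x\neq0$, with probability at most $C(\delta/|x|)^\alpha$. So the event $E_z$ that the mapped future curve meets $B(\Theta(z),10Y(z))$ has probability at most $C\Phi(z)$.

The proof of Proposition 4.2 now applies with $\varrho=\varepsilon$ and with geodesics from $\infty$. These are again vertical lines, and the metric is exactly $|dZ|/Y$. Since $d\le5\varepsilon$ and $\Phi\le C\varepsilon^\alpha$ on $A$, the return probability is at most $C\varepsilon^\alpha$. ∎

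## 5. The upper bound in Theorem 1

Fix $z$ with $e^{-5}\le|z|\le e^{-3}$. In this section $Z_t,Y_t,S_t,J_t,\Phi_t$ refer to $z$, and $T$ is its swallowing time. Let $\Upsilon_t\le1$ be the conformal radius of $D_t$ at $z$, set to $0$ for $t\ge T$. It is nonincreasing.

**Lemma 5.1.** The process
$$M_t=e^{2aut}\,|\sin Z_t|^{2a}\,(\sinh2Y_t)^\alpha\,\Upsilon_t^{1-3a}\prod_i|\sin(Z_t-X^i_t)|^{2b_i}$$
is a local martingale on $[0,T)$. Consequently $\mathbb E[M_t;\,t<T]\le M_0\le C$.

*Proof.* The expression is $\pi$-periodic in $Z_t$, so we may use a continuous lift. Write $\cot Z=\xi-\mathrm i\omega$. We have $\Upsilon_t=2|z|\sinh(2Y_t)/|Z_t'|$, and the Loewner equation gives
$$\begin{aligned}
d\log|\sin Z|&=\Big[(a-\tfrac12)(\xi^2-\omega^2)-\tfrac12+\xi\sum_ib_i\cot X^i\Big]dt+\xi\,dB,\\
\partial_t\log|\sin(Z-X^i)|&=-a(1+\xi\cot X^i),\\
\partial_t\log\sinh2Y&=-a(1+\xi^2+\omega^2),\\
\partial_t\log\Upsilon&=-2a\omega^2.
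\end{aligned}$$
Adding these with the stated exponents yields $d\log M=2a\xi\,dB-2a^2\xi^2dt$. ∎

**Proposition 5.2.** For all $r\ge0$, $\ f(r):=\mathbb E[\Upsilon_{\tau_r}\Phi_{\tau_r}]\le Ce^{-ur}$.

*Proof.* Let $L=2+6a$, $r\ge L$ and $t=(r-2)/(2a)-2$. By (2.1),
$$\tau_{r-L}\le t-1,\qquad t+2\le\tau_r.$$
Let $\eta=\inf\{v\ge\tau_{r-L}:J_v\ge1/10\}$. We split according to whether $\eta\le\tau_r$.

*Step 1: the event $\{\eta\le\tau_r\}$.* On this event $\Phi_\eta\ge10^{-p}$. Proposition 3.3(b) gives $\mathbb P(\eta\le\tau_r\mid\mathcal G_{r-L})\le C\Phi_{\tau_{r-L}}$. Lemma 4.1 gives $\Phi_{\tau_r}\le Ce^{-\alpha r/2}$. Hence
$$\mathbb E[\Upsilon_{\tau_r}\Phi_{\tau_r};\,\eta\le\tau_r]\le Ce^{-\alpha r/2}f(r-L).\tag{5.1}$$

*Step 2: a differential inequality.* For $\tau_{r-L}\le v<\eta\wedge T$, the point $Z_v$ moves continuously in the convex set
$$\{\theta+\mathrm iy:\ 0<\theta<\pi,\ 0\le y\le\tfrac1{10}\sin\theta\},$$
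which has diameter $\pi$. On this set $|\arg\sin Z|\le1/10$ and $S^2\le|\sin Z|^2\le1.1S^2$. In particular $\operatorname{Re}(\sin^{-2}Z)\ge1/2$. Integrating along the segment from $X^i_v$ to $Z_v$ gives
$$\partial_v\log|Z_v-X^i_v|\le-a/2.\tag{5.2}$$
Also $\partial_v\log Y_v=-a\sinh(2Y_v)/(2Y_v|\sin Z_v|^2)\le-a/(2S_v^2)$. Therefore $G_v=Y_v^\alpha\prod_i|Z_v-X^i_v|^{2b_i}$ satisfies
$$\partial_v\log G_v\le-cS_v^{-2},\qquad\Phi_v\le G_vS_v^{-p}.\tag{5.3}$$

*Step 3: bounding $G$ by $M$.* Let $\Omega=\{\eta\wedge T>t+1\}$. On $\Omega$, for $v\in[t,t+1]$, (5.2) gives $|Z_v-X_v^i|\le\pi e^{-a/2}$. So $|\sin(Z_v-X_v^i)|\ge c|Z_v-X_v^i|$, and
$$M_v\ge ce^{ur}\,\Upsilon_{t+1}G_vS_v^{2a}.$$
By (5.3), $\int_t^{t+1}G_v^{-1/a}S_v^{-2}dv\le CG_{t+1}^{-1/a}$. Hölder's inequality then gives
$$1\le\Big(\int_t^{t+1}G_vS_v^{2a}dv\Big)\Big(\int_t^{t+1}G_v^{-1/a}S_v^{-2}dv\Big)^a\le\frac C{G_{t+1}}\int_t^{t+1}G_vS_v^{2a}dv.$$
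Using Lemma 5.1, we conclude that
$$\mathbb E[\Upsilon_{t+1}G_{t+1};\,\Omega]\le Ce^{-ur}\int_t^{t+1}\mathbb E[M_v;\,v<T]\,dv\le Ce^{-ur}.\tag{5.4}$$

*Step 4: bounding $\Phi$ by $G$.* On $\{\eta\wedge T>\tau_r\}$, (5.3) gives
$$\int_{t+1}^{t+2}\Phi_v^{2/p}dv\le\int_{t+1}^{t+2}G_v^{2/p}S_v^{-2}dv\le(C_2G_{t+1})^{2/p}$$
for a constant $C_2$. On $\Omega$, define the stopping time $\chi=\inf\{v\ge t+1:\Phi_v\le C_2G_{t+1}\}$. The display shows that $\chi\le t+2$ on $\{\eta\wedge T>\tau_r\}$. Applying Proposition 3.3(b) at time $\chi$, and then (5.4), we get
$$\begin{aligned}\mathbb E[\Upsilon_{\tau_r}\Phi_{\tau_r};\,\eta>\tau_r]&\le\mathbb E[\Upsilon_{t+1}\Phi_{\tau_r};\,\Omega,\ \chi\le t+2]\\&\le C\,\mathbb E[\Upsilon_{t+1}G_{t+1};\,\Omega]\le Ce^{-ur}.\end{aligned}$$

Together with (5.1), this gives $f(r)\le Ce^{-ur}+Ce^{-\alpha r/2}f(r-L)$. For all $r$ beyond a fixed constant, therefore,
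$$e^{ur}f(r)\le C+\tfrac12e^{u(r-L)}f(r-L).$$
Since $f\le1$, the function $e^{ur}f(r)$ is bounded, uniformly in $z$. ∎

**Proof of (1.3).** Since $d(z)\le\Upsilon_{\tau_r}(z)$, Propositions 4.2 and 5.2 give
$$\mathbb P(R(3,r))\le Ce^{-ur}\qquad(r\ge3),\tag{5.5}$$
uniformly in the force points.

For general $s$ we may assume $r-s\ge3$. By (2.1) and (2.2), $\hat g_{\tau_s}(\mathbb D_s)\supset B(0,1/16)\supset\overline{\mathbb D}_3$. By the Schwarz lemma, $\hat g_{\tau_s}(\overline{\mathbb D}_r)\subset\overline{\mathbb D}_{r-s}$. So $R(s,r)$ implies $R(3,r-s)$ for the mapped future curve at time $\tau_s$. Apply (5.5). ∎

## 6. The lower bound in Theorem 1

As in Section 3, let $\Theta_t=Z_t(x)$, $S_t=\sin\Theta_t$ and $T=T(x)$, for a point $x\in(0,\pi)$. Put
$$Q_t=Z_t'(x)=\exp\Big(-a\int_0^tS_v^{-2}dv\Big).$$

**Lemma 6.1.** There is $\delta\in(0,1/4)$ such that, if $0<\varepsilon\le1$ and $|x_i-x|\le\delta\varepsilon$ for all $i$, then
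$$\mathbb P(\gamma\text{ meets }N(x,\varepsilon))\ge c\varepsilon^p.$$

*Proof.* We may assume $\varepsilon\le\min(x,\pi-x)$, since otherwise $\gamma(0)\in N(x,\varepsilon)$. In this proof only, put
$$\Delta_t=Z_t(x+\delta\varepsilon)-Z_t(x-\delta\varepsilon),\qquad j=\Delta/S,\qquad\sigma=\inf\{t<T:j_t=j_{**}\}.$$
Here $j_{**}\le1/6$ is a small constant and $\delta=j_{**}/30$. Initially $j\le\pi\delta<j_{**}$. By (3.1), formula (3.3) applies before $\sigma\wedge T$, with $I=\{1,\dots,m\}$, $\beta=a+b$, $q=p$ and $W=0$.

Let $\phi(\theta)=\cosh(K(\theta-\pi/2))$. Then
$$\mathcal L(j^p\phi(\Theta))=j^p\Big[p(\tfrac12-a)\phi+\tfrac12K^2\phi+(\beta-p)\phi'\cot\Theta+O(j/S^2)\Big].$$
If $a<1/2$, take $K=0$. If $a\ge1/2$, then $\beta-p\le0$ and $\phi'\cot\Theta\le0$, and we take $K^2=2p(a-\frac12)+2$. In both cases, the first three terms in the bracket sum to at least a positive constant.

For small $j$, (3.3) and (3.4) also give $\mathcal Lj^{p+1/2}\ge j^{p+1/2}(cS^{-2}-C)$. So if $j_{**}$ is small enough,
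$$H=j^p\phi(\Theta)+j^{p+1/2}$$
is a bounded local submartingale before $\sigma\wedge T$. It therefore converges at $\sigma\wedge T$ and has finite quadratic variation.

We claim that its limit is $0$ on $\{\sigma=\infty\}$. On this event $\Delta_t\to0$ as $t\uparrow T$. This follows from contraction if $T=\infty$, and from $\Delta\le S$ if $T<\infty$. Since $|\dot\Delta/\Delta|\le CS^{-2}$, we get $\int_0^TS^{-2}dt=\infty$. If the limit of $H$ were positive, then $j$ would eventually be bounded below, and so $S\to0$. We would then have $d\langle H\rangle\ge cS^{-2}dt$ eventually, contradicting finite quadratic variation.

Optional stopping now gives $\mathbb P(\sigma<\infty)\ge cH_0\ge c\varepsilon^p$.

Finally, suppose $\sigma<\infty$ and $\gamma[0,\sigma]$ avoids $N(x,\varepsilon)$. Since $\sigma<T$, the map $Z_\sigma$ is then univalent on $B(x,\varepsilon)$ and omits $0$ and $\pi$. By (2.2), $\varepsilon Q_\sigma\le2\pi S_\sigma$ and $\Delta_\sigma\le4\delta\varepsilon Q_\sigma$. Hence $j_\sigma\le8\pi\delta<j_{**}$, a contradiction. ∎

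**Lemma 6.2.** There is a constant $\varepsilon\in(0,1/4)$ such that, if
$$x\in[\pi/4,3\pi/4]\quad\text{and}\quad|x_i-x|\le\delta\varepsilon/8\ \text{ for all }i,\tag{6.1}$$
then $\mathbb P(\gamma[t,\infty)\text{ meets }N(x,\varepsilon))\ge ce^{-2aut}$ for all $t\ge0$.

*Proof.* Let $\mathbb P^*$ be the law with an additional force point of weight $4$ at $x$. Under $\mathbb P^*$ we have $T=\infty$. Let $\Delta$ and $\sigma$ be as in (3.2), with $j_*$ small enough for $\mathbb P^*$. By Lemma 3.2, we can fix $\varepsilon$ so that $\mathbb P^*(\sigma=\infty)\ge1/2$. Let $\Omega=\{t<\sigma\wedge T\}$.

On $\Omega$, the maps $Z_v$ for $v\le t$ are univalent on $B(x,\varepsilon)$. So (2.2) gives
$$|X^i_v-\Theta_v|\le\delta\varepsilon Q_v/4,\qquad Z_t(B(x,\varepsilon))\supset B(\Theta_t,\varepsilon Q_t/4).\tag{6.2}$$
By (3.2), $\partial_v(Q_v/\Delta_v)=-3aQ_v/S_v^3$. Hence $3a\varepsilon\int_0^tQ_vS_v^{-3}dv\le1$ on $\Omega$. Combining this with (6.2) and $|X^i_v-\Theta_v|\le S_v/6$, we obtain
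$$\int_0^t|\cot\Theta_v|\,|\cot X^i_v-\cot\Theta_v|\,dv\le C.\tag{6.3}$$

By Girsanov's theorem, the density of $\mathbb P^*$ with respect to $\mathbb P$ on $\mathcal F_t$, restricted to $\{t<T\}$, is
$$\mathcal E_t=\exp\Big(2a\int_0^t\cot\Theta\,dB-2a^2\int_0^t\cot^2\Theta\,dv\Big).$$
Put $\beta=a+b$. Itô's formula for $\log S$ and (6.3) show that, on $\Omega$,
$$\log\mathcal E_t=2a\log\frac{S_t}{S_0}+2a(\beta+a)t-a(2\beta+2a-1)\int_0^tS_v^{-2}dv+O(1).$$
Since $\beta+a=u$ and $2\beta+2a-1=p$, this gives $\mathcal E_t\le Ce^{2aut}Q_t^p$ on $\Omega$. Therefore
$$\mathbb E[Q_t^p;\,\Omega]\ge ce^{-2aut}\,\mathbb P^*(\Omega)\ge ce^{-2aut}.$$

On $\Omega$, (6.2) lets us apply Lemma 6.1 at time $t$, with centre $\Theta_t$ and radius $\varepsilon Q_t/4$. It shows that $\gamma[t,\infty)$ meets $N(x,\varepsilon)$ with conditional probability at least $cQ_t^p$. ∎

**Proof of (1.4).** We first bring an arbitrary configuration into the position (6.1). Put $t_0=0$ if $m\le1$, and otherwise choose $t_0$ with $\pi e^{-at_0}\le\delta\varepsilon/8$. Let $t_1=t_0+1/(18a)$.

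If $m=0$, then (6.1) holds at time $0$ with $x=\pi/2$. If $m\ge1$, contraction gives $|X^i_v-X^1_v|\le\delta\varepsilon/8$ for $v\ge t_0$. From then on, the drift of $X^1$ points towards $[\pi/4,3\pi/4]$ whenever $X^1$ is outside this interval. By comparison with $B$, the process $X^1$ visits the interval during $[t_0,t_1]$ with probability at least $c$. At the first such visit, (6.1) holds with $x=X^1$.

Put $s_0=\frac12+9at_1=1+9at_0$. The Loewner equation gives $\partial_v\log|g_v|\le9a$ while $|g_v|\le e^{-1/2}$. So $g_v(\overline{\mathbb D}_{s_0})\subset\overline{\mathbb D}_{1/2}$ for $v\le t_1$. Since $N(x,\varepsilon)$ is disjoint from $\overline{\mathbb D}_{1/2}$, the Markov property and Lemma 6.2 give
$$\mathbb P\big(|\gamma(v)|>e^{-s_0}\text{ for some }v\ge t\big)\ge ce^{-2aut}\qquad(t\ge0),\tag{6.4}$$
uniformly in the force points.

Apply (6.4) to the mapped future curve at time $\tau_{s-s_0}$, with $2at=r-s+s_0+\log4$. By (2.1), $\tau_{s-s_0}+t\ge\tau_r$. By the Schwarz lemma, $\hat g_{\tau_{s-s_0}}(\overline{\mathbb D}_s)\subset\overline{\mathbb D}_{s_0}$. The event in (6.4) therefore implies $R(s,r)$. This completes the proof of Theorem 1. ∎

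## 7. Proof of Theorem 3

Put $\psi_n=\psi(n/(2a))$. The integral in the theorem converges if and only if $\sum\psi_n^{-u}<\infty$.

**The convergent case.** Fix $\varepsilon>0$. Suppose $e^{2at}|\gamma(t)|\ge\varepsilon\psi(t)$ for some $t$ with $n\le2at\le n+1$. Then $t\ge\tau_n$ and $|\gamma(t)|\ge\varepsilon\psi_ne^{-n-1}$. By (1.3), this has probability at most $C(\varepsilon\psi_n)^{-u}$. The Borel–Cantelli lemma shows that the limit superior is $0$.

**The divergent case.** Fix $K\ge1$ and a large integer $L$, and put $\ell_n=\log(K\psi_{n+L})$. Keep only the indices $n$ with $\ell_n\le n/2$. The discarded indices contribute a finite amount to $\sum e^{-u\ell_n}$, so the remaining sum diverges. Define
$$A_n=\{|\gamma(t)|\ge e^{-n+\ell_n}\text{ for some }t\in[\tau_n,\tau_{n+L}]\}\in\mathcal G_{n+L}.$$
We have
$$R(n-\ell_n,n)\setminus R(n-\ell_n,n+L)\subset A_n\subset R(n-\ell_n,n).$$
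If $L$ is a large enough constant, Theorem 1 therefore gives
$$\mathbb P(A_n\mid\mathcal G_k)\asymp e^{-u\ell_n}\qquad\text{for }n\ge2(k+s_0).\tag{7.1}$$

For $n'\ge n+L$ we also have
$$\mathbb P(A_{n'}\mid\mathcal G_{n+L})\le Ce^{-u\ell_{n'}}+Ce^{-\alpha(n'-n-L)/2}.\tag{7.2}$$
Indeed, if $n'-\ell_{n'}\ge n+L$, this follows from (1.3). Otherwise $\ell_{n'}>n'-n-L$, and it follows from Theorem 2(a).

Take any finite set of retained indices $n\ge2(k+s_0)$. Let $\mathcal N$ count the events $A_n$ that occur, and put $\Sigma=\sum e^{-u\ell_n}$ over this set. By (7.1) and (7.2),
$$\mathbb E[\mathcal N\mid\mathcal G_k]\ge c\Sigma,\qquad\mathbb E[\mathcal N^2\mid\mathcal G_k]\le C(\Sigma+\Sigma^2).$$
Every tail of the sequence contains a finite set with $\Sigma\ge1$. The second moment inequality thus gives $\mathbb P(A_n\text{ infinitely often}\mid\mathcal G_k)\ge c$ for every $k$. By Lévy's zero–one law, infinitely many $A_n$ occur almost surely.

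On $A_n$, (2.1) provides a time $t$ with $n-\log4\le2at\le n+L$ and $e^{2at}|\gamma(t)|\ge K\psi(t)/4$. Since $K$ is arbitrary, the limit superior is infinite. ∎
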